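# Differential equations for discrete Sobolev orthogonal polynomials: classification and minimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all positive discrete Sobolev inner products on the real line whose orthogonal polynomials are eigenfunctions of a differential operator of finite order. The underlying measure is arbitrary. In the Laguerre case we determine all such operators, for every mass matrix, and decide exactly when the best known order is minimal. For the polynomials $L_n^{\alpha,M,N}$ with $\alpha\in\mathbb N_0$ and $M,N>0$, the order $4\alpha+10$ of Koekoek, Koekoek and Bavinck is minimal except at exactly $\lfloor(\alpha+2)/4\rfloor$ pairs $(M,N)$. At those pairs the minimal order is $4\alpha+6$.

## 1. Introduction

Write $\mathbb P=\mathbb R[x]$ and $\partial=d/dx$. For $c\in\mathbb R$, let $E_c$ be the span of the functionals $f\mapsto f^{(k)}(c)$, $k\ge0$, and put $E=\bigoplus_cE_c$. The *order* of a nonzero element of $E_c$ is that of the highest derivative in it. A *discrete Sobolev inner product* is
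$$\langle f,g\rangle=\int fg\,d\nu+\Phi(f,g),\tag{1}$$
where $\nu$ is a positive Borel measure on $\mathbb R$ with infinite support and finite moments, and $\Phi\in E\otimes E$ is symmetric and positive semidefinite.

Let $Q_n$ be the orthogonal polynomials of (1). An *eigenoperator* is a nonscalar linear differential operator $B$ of finite order, independent of $n$, with $BQ_n=\lambda_nQ_n$ for all $n\ge0$.

### Known results

Koekoek, Koekoek and Bavinck [8] studied
$$\langle f,g\rangle=\frac1{\Gamma(\alpha+1)}\int_0^\infty fg\,x^\alpha e^{-x}dx+Mf(0)g(0)+Nf'(0)g'(0).\tag{2}$$
They found all equations whose coefficients are linear combinations of $1,M,N,MN$ and which hold identically in $M,N$. Within this class, finite order occurs only for $\alpha\in\mathbb N_0$. The order is $2\alpha+4$ if $M>0=N$, $2\alpha+8$ if $N>0=M$, and $4\alpha+10$ if $M,N>0$. Bavinck [1] treated a single derivative of any order, and Markett [10] gave a new form of the operator of order $4\alpha+10$.

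Iliev [7] showed that a divisibility condition on $\lambda_n-\lambda_{n-1}$ produces eigenoperators for Laguerre-type families, including Sobolev ones. He proved that it produces all of them for generic parameters. He also gave a nongeneric example, for a moment functional containing the derivative of a Dirac mass.

Durán and de la Iglesia [4, 5] constructed eigenoperators for Laguerre and Jacobi weights with integer exponents and arbitrary mass matrices at the endpoints. Their results give upper bounds for the minimal order.

The converse problem is solved for $\Phi=0$. Kwon and Lee [9] treated compact support, and Castillo and Shapiro [3] recently settled the general case, including Magnus' conjecture. Castillo [2] extended this to longer recurrences. Both [2] and [3] require a recurrence of fixed length for multiplication by $x$, which (1) does not provide in general.

### New results

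**Theorem 1.** *The inner product (1) has an eigenoperator if and only if, after a real affine change of variable and multiplication by a positive constant,*
$$\langle f,g\rangle=\int_I fg\,w\,dx+\sum_c\Phi_c(f,g),$$
*where:*

- *$w$ is $e^{-x^2}$ on $I=\mathbb R$, or $x^\alpha e^{-x}$ on $I=[0,\infty)$, or $(1-x)^\alpha(1+x)^\beta$ on $I=[-1,1]$, with $\alpha,\beta>-1$;*
- *$c$ runs over the finite endpoints of $I$ at which the exponent of $w$ is an integer;*
- *each $\Phi_c\in E_c\otimes E_c$ is positive semidefinite, possibly zero.*

The new part is necessity. For $\Phi=0$ it is the positive-definite theorem of [3]. Sufficiency is essentially due to [4, 5], and we include a short proof.

Now take $\alpha\in\mathbb N_0$, $d\nu=x^\alpha e^{-x}dx/\alpha!$ on $[0,\infty)$, and $0\neq\Phi\in E_0\otimes E_0$. Write $\Phi(f,g)=\ell(f)^TW\ell(g)$, where $W$ is a positive definite $r\times r$ matrix and $\ell_1,\dots,\ell_r\in E_0$ have orders $d_1<\dots<d_r$. Put
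$$L_n=L_n^{(\alpha)},\qquad \Lambda=-x\partial^2-(\alpha+1-x)\partial,\qquad h(z)=\binom{z+\alpha}{\alpha}.$$
Then $\ell(L_n)=h(n)u(n)$ for a polynomial vector $u$ with $\deg u_i=d_i$. Define a polynomial matrix $G$ by
$$G(0)=W^{-1},\qquad G(z+1)-G(z)=h(z)u(z)u(z)^T,$$
and put $\tau=\det G$ and $\delta=\sum_i(2d_i+\alpha+1)$. The bound of [4] for the minimal order is $2\delta+2$.

**Theorem 2.**

(a) *A nonconstant sequence $\lambda_n=\lambda(n)$ is the eigenvalue sequence of an eigenoperator if and only if $\lambda$ is a polynomial and the equation*
$$S(z)-S(z-1)=\mu(z)G(z)^{-1},\qquad \mu(z):=\lambda(z)-\lambda(z-1),\tag{3}$$
*has a rational solution $S$ for which $y=Su$ is polynomial. One may take $S(0)=0$, and then the operator is*
$$\lambda(\Lambda)+\sum_{i=1}^r\big[u_i(\Lambda)\,\partial\,y_i(\Lambda)-y_i(\Lambda)\,\partial\,u_i(\Lambda)\big]h(\Lambda).$$
*Its order is $2\deg\lambda$.*

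(b) *If $\tau(z)$ and $\tau(z+1)$ are coprime, the condition in (a) is $\tau\mid\mu$, and the minimal order is $2\delta+2$. Otherwise the minimal order is at most $2\delta$.*

For (2) the answer is fully explicit. For $1\le k\le\lfloor(\alpha+2)/4\rfloor$, let $t_k>0$ be the unique solution of
$$\sum_{j=1}^{\alpha+1}\arctan\frac{t_k}{j+1/2}=(2k-1)\pi .$$
Define the *exceptional pairs* by
$$M_k=\frac{(\alpha+2)!}{\prod_{j=1}^{\alpha+1}\sqrt{(j+1/2)^2+t_k^2}},\qquad N_k=\frac{(\alpha+1)(\alpha+3)M_k}{t_k^2+1/4}.$$

**Theorem 3.** *Fix $\alpha>-1$ and $M,N\ge0$, not both zero. If $\alpha\notin\mathbb N_0$, then (2) has no eigenoperator. If $\alpha\in\mathbb N_0$, the orders of its eigenoperators are exactly the even integers greater than or equal to*
$$\begin{cases}2\alpha+4,&N=0,\\ 2\alpha+8,&M=0,\\ 4\alpha+6,&(M,N)\text{ exceptional},\\ 4\alpha+10,&\text{otherwise.}\end{cases}$$
*For $M,N>0$, the eigenvalue sequences are exactly those with*
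$$\lambda(z)-\lambda(z-1)=\tau(z)\big[(z+\alpha+1)\phi(z)-(z-2)\phi(z-1)\big],\qquad\phi\ne0,\tag{4}$$
*where $\phi\in\mathbb C[z]$ for nonexceptional pairs and $\phi\in q^{-1}\mathbb C[z]$ for exceptional pairs. Here $q(z)=z^2-z+(\alpha+1)(\alpha+3)M/N$.*

For example, $\alpha=2$ gives $t_1^2=71/4$ and $(M_1,N_1)=(1/5,1/6)$. So the polynomials $L_n^{2,1/5,1/6}$ satisfy an equation of order $14$, whereas [8] gives $18$. Up to a constant factor, its eigenvalues satisfy
$$\lambda_n-\lambda_{n-1}=(n^2-3n+32)(n^4+12n^3+29n^2+198n+720).$$

In higher rank the drop in order can be arbitrarily large.

**Theorem 4.** *Let $\alpha=0$. For every $r\ge1$ there is a positive semidefinite $\Phi\in E_0\otimes E_0$ of rank $r$ for which $2\delta+2=4r^2-2r+2$, but which admits an eigenoperator of order $4$.*

## 2. Necessity in Theorem 1

Let $B=\sum_{i=0}^ta_i\partial^i$, with $a_t\ne0$, be an eigenoperator. Taking its real or imaginary part, we may assume it is real. Since $B$ does not raise degrees, $a_i$ is a polynomial of degree at most $i$. Hence $\lambda_n$ is a polynomial in $n$, and it is nonconstant because $B$ is nonscalar. Also $B$ is symmetric for (1). We write $B^\dagger=\sum(-\partial)^i\circ a_i$.

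### 2.1. The measure has a density

Choose a product $\psi$ of high powers of the linear factors $x-c$, over the points $c$ occurring in $\Phi$, so that every functional occurring in $\Phi$ annihilates $\psi\mathbb P$. Put $\tilde B=\psi B\psi=\sum\tilde a_i\partial^i$. Symmetry on $\psi\mathbb P$ gives
$$\int(g\tilde Bf-f\tilde Bg)\,d\nu=0\qquad(f,g\in\mathbb P).$$
By Leibniz' rule,
$$(\tilde Bf)\nu-\tilde B^\dagger(f\nu)=\sum_if^{(i)}T_i,\qquad T_i=\tilde a_i\nu-\sum_{k\ge i}(-1)^k\binom ki(\tilde a_k\nu)^{(k-i)}.$$
Taking $f=1,x,x^2,\dots$ in turn shows that all moments of each distribution $T_i$ vanish. These are the classical symmetry equations going back to H. L. Krall.

If $t$ were odd, we would get $0=T_t(\tilde a_t)=2\int\tilde a_t^2\,d\nu>0$. So $t=2m\geq 2$, and $T_{t-1}(x^n)=0$ reads
$$\int(mn\,\tilde a_{2m}x^{n-1}+\tilde a_{2m-1}x^n)\,d\nu=0.$$
This is a nontrivial recurrence of fixed length for the moments $\nu_n$, with coefficients of degree at most one in $n$. For large $n$ it gives $|\nu_n|\le Cn\max_{k<n}|\nu_k|$. Hence $|\nu_n|\le C_1^{n+1}n!$, and $\int\cosh(\varepsilon x)\,d\nu<\infty$ for some $\varepsilon>0$.

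The Fourier transform of $T_i$ is therefore analytic in a strip around the real axis, and all its derivatives vanish at $0$. So $T_i=0$ as a distribution.

Let $Z$ be the set of real zeros of $\psi a_{2m}$. Off $Z$, the equation $T_{t-1}=0$ is a regular first-order equation. Thus $\nu=w\,dx$ there, and on each component of $\mathbb R\setminus Z$ the function $w$ is either zero or positive and analytic. It is positive on some component, since $\nu$ has infinite support. We absorb the atoms of $\nu$ on $Z$ into $\Phi$.

Where $w>0$, the equations $T_i=0$ say that $wB=B^\dagger\circ w$. Consequently
$$\frac{w'}w=R:=\frac{a_{2m-1}-ma_{2m}'}{ma_{2m}},\qquad B=\sum_i(-\partial-R)^i\circ a_i.\tag{5}$$
The second equation is an identity between operators with rational coefficients.

### 2.2. Boundary forms

Lagrange's identity is $w(gBf-fBg)=(w[f,g])'$, where
$$[f,g]=\sum_{i=1}^{2m}\sum_{k=0}^{i-1}f^{(i-1-k)}\,(-\partial-R)^k(a_ig).$$
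For $f,g\in\mathbb P$, the derivative of $w[f,g]$ is integrable on each component of $\mathbb R\setminus Z$. So $w[f,g]$ has finite one-sided limits. Its limits at $\pm\infty$ are zero, because it is itself integrable there. Let $\omega_c(f,g)$ be its jump at $c$.

Call $c\in\mathbb R$ *singular* if $w$ does not extend analytically across $c$. At a nonsingular point $\omega_c=0$. At a singular point there are three cases.

- $R$ has a multiple pole. Integrability forces $w$ to vanish faster than any power at $c$, so $\omega_c=0$.
- $R$ has a simple pole with residue $\alpha\notin\mathbb Z$. On each side, $w[f,g]$ is $|x-c|^\alpha$ times a meromorphic function. Its finite limit must be zero, so $\omega_c=0$.
- $R$ has at most a simple pole, with integer residue $\alpha$. Then $\alpha\ge0$, and $w=C_\pm(x-c)^\alpha w_0$ on the two sides, with $w_0$ analytic, $w_0(c)=1$ and $C_+\ne C_-$. In this case $\omega_c\in E_c\otimes E_c$.

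Symmetry of $B$ says that $\Phi(Bf,g)-\Phi(f,Bg)=\sum_c\omega_c(f,g)$. The map $\ell\mapsto\ell\circ B$ preserves each $E_c$. Hence the components $\Phi_{cc'}\in E_c\otimes E_{c'}$ of $\Phi$ satisfy
$$\Phi_{cc'}(Bf,g)-\Phi_{cc'}(f,Bg)=\begin{cases}\omega_c(f,g),&c=c',\\0,&c\ne c'.\end{cases}\tag{6}$$

**Lemma 5.** *$\Phi_{cc'}=0$ unless $c=c'$ and $\omega_c\ne0$.*

*Proof.* Suppose the right side of (6) vanishes. Then the finite-dimensional space $\{\Phi_{cc'}(\cdot,g):g\in\mathbb P\}$ is invariant under composition with $B$. So each $\ell$ in it satisfies $\ell\circ F(B)=0$ for some nonzero polynomial $F$.

Since $|\lambda_n|\to\infty$, we get $\ell(Q_n)=0$ for large $n$. Thus $\ell=\langle p,\cdot\rangle$ for some $p\in\mathbb P$. Now $0=\ell(\psi^2p)=\int\psi^2p^2w\,dx$, so $p=0$. ∎

It remains to prove that $w$ is a classical weight. Lemma 5 and the three cases above then give the stated form of $\Phi$.

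### 2.3. Zeros of the leading coefficient

Lemma 6, and the case of a noninteger residue in Lemma 7, are in [3, Lemma 3.2]. We include proofs. The main new step is the integer case of Lemma 7, where $\Phi$ enters.

**Lemma 6.**

(i) *If $R\sim\gamma x^p$ at infinity, with $\gamma\ne0$ and $p\ge0$, then $\deg a_{2m}\le(1-p)m$.*

(ii) *If $R\sim\gamma(x-c)^{-p}$ at $c\in\mathbb C$, with $\gamma\ne0$ and $p\ge2$, then $\operatorname{ord}_ca_{2m}\ge pm$.*

*Proof.* Give $a\partial^i$ the weight $pi+\deg a$ in case (i), and $pi-\operatorname{ord}_ca$ in case (ii). Both $R$ and $\partial$ have weight $p$, and the commutator $\partial\circ a-a\partial=a'$ has smaller weight than $a\partial$.

Let $b(\xi)=\sum b_i\xi^i$, summed over the terms of $B$ of maximal weight, where $b_i$ is the leading coefficient of $a_i$ at $\infty$ or at $c$. The top-weight part of (5) is $b(\xi)=b(-\xi-\gamma)$. If $\xi^j$ is the lowest power in $b$, then $b$ has zeros of order $j$ at both $0$ and $-\gamma$. So $j\le m$.

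The weight of $a_{2m}\partial^{2m}$ is at most that of $a_j\partial^j$. The latter is at most $(p+1)m$ in case (i), and at most $pm$ in case (ii). ∎

**Lemma 7.** *At every singular point $c$, we have $\operatorname{ord}_ca_{2m}\ge m$.*

*Proof.* Take $c=0$. By Lemma 6(ii) we may assume $R=\alpha/x+O(1)$. Put $s=\max_i(i-\operatorname{ord}_0a_i)$. It suffices to prove $s\le m$, so assume $s\ge1$. For $x>0$ and real $e$,
$$Bx^e=x^{e-s}\big(\chi(e)+O(x)\big),$$
where $\chi$ is a nonzero polynomial of degree at most $2m$. We shall find $2s$ zeros of $\chi$, counted with multiplicity.

Since $B$ preserves $\mathbb P$, $\chi$ vanishes at $0,\dots,s-1$. Applying (5) to $x^e$ gives
$$\chi(e)=\chi(\sigma-e),\qquad \sigma:=s-1-\alpha.$$
So $\chi$ also vanishes at $-\alpha,1-\alpha,\dots,\sigma$. If $\alpha\notin\mathbb Z$ or $\alpha\ge s$, these are $2s$ distinct zeros. Assume now that $\alpha\in\{0,\dots,s-1\}$. Let $\kappa$ be the number of simple zeros of $\chi$ among $0,\dots,\sigma$.

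*Step 1: $\kappa\le\operatorname{rank}\omega_0$.* The definition of $[f,g]$ gives
$$x^\alpha w_0\,[x^e,x^j]=x^{e+j-\sigma}\big(\gamma(e,j)+O(x)\big)$$
with $\gamma$ a polynomial. Lagrange's identity gives $(e+j-\sigma)\gamma(e,j)=\chi(e)-\chi(j)$, whence $\gamma(i,\sigma-i)=\chi'(i)$. Therefore
$$\omega_0(x^i,x^j)=\begin{cases}0,&i+j>\sigma,\\(C_+-C_-)\chi'(i),&i+j=\sigma.\end{cases}$$
This antitriangular matrix has $\kappa$ nonzero antidiagonal entries, so its rank is at least $\kappa$.

Now let $V=\{\Phi_{00}(\cdot,g):g\in\mathbb P\}$. Let $F\subset E_0$ consist of $0$ and the functionals of order less than $s$, and put $\rho=\dim(V\cap F)$.

*Step 2: $\operatorname{rank}\omega_0\le2\rho$.* By Step 1, $\omega_0(f,g)=0$ if $f$ or $g$ lies in the annihilator $F^\perp$. By (6) and the symmetry of $\Phi_{00}$, it also vanishes if $f,g\in V^\perp$. So $\omega_0$ restricts to zero on $V^\perp+F^\perp=(V\cap F)^\perp$, which has codimension $\rho$.

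*Step 3: $\chi$ has at least $\rho$ distinct integer zeros $\ge s$.* By (6), $V\circ B\subset V+F$. Suppose $\ell\in V$ has order $k$ and $\chi(k+s)\ne0$. Then $\ell\circ B$ has order $k+s$, so $V$ contains an element of that order. As $V$ is finite-dimensional, $\chi$ must vanish at one of $k+s,k+2s,\dots$. The space $V\cap F$ contains elements of $\rho$ distinct orders, and these orders are distinct modulo $s$. This proves the claim.

We now count the zeros of $\chi$. The integers from $-\alpha$ to $s-1$ give $s+\alpha$ zeros. Multiplicities among $0,\dots,\sigma$ give at least $s-\alpha-\kappa$ more. The zeros from Step 3 and their reflections, which are below $-\alpha$, give another $2\rho\ge\kappa$. The total is at least $2s$. ∎

### 2.4. The weight is classical

Let $I$ be the smallest closed interval containing the support of $w$. Its finite endpoints are singular. If $I$ is unbounded, then $R$ does not tend to zero at infinity, since otherwise $w$ would behave like a power and lack finite moments. Recall that $\deg a_{2m}\le2m$ and that every pole of $R$ is a zero of $a_{2m}$. We apply Lemmas 6 and 7.

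- If $I=[c,c']$, then $a_{2m}$ is a constant multiple of $(x-c)^m(x-c')^m$. So $R$ has at most simple poles at $c,c'$, has no other poles, and vanishes at infinity.
- If $I$ is a half-line with endpoint $c$, then $\deg a_{2m}\ge m$. This forces $p=0$ in Lemma 6(i), and $a_{2m}$ is a constant multiple of $(x-c)^m$. So $R=\gamma+\alpha/(x-c)$.
- If $I=\mathbb R$, then $p=0$ is impossible, because $w$ would grow exponentially at one end. So $p=1$, $a_{2m}$ is constant, and $R$ is a polynomial of degree one.

In each case $a_{2m}$ has no zero in the interior of $I$. So there is no singular point in the interior, and $w$ is a single analytic solution of $w'=Rw$ there. It is a Jacobi, Laguerre or Hermite weight, respectively. This proves necessity. ∎

## 3. Sufficiency in Theorem 1

The case $\Phi=0$ is classical, so let $w$ be a Laguerre or Jacobi weight. Let $p_n$ be its orthonormal polynomials, and let $\Lambda$ be its second-order operator, with $\Lambda p_n=\theta_np_n$. Here $\theta_n=n$ for Laguerre and $\theta_n=n(n+\alpha+\beta+1)$ for Jacobi. We use standard formulas from [6, Chapter X].

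At an endpoint $c$, composition with $\Lambda$ raises the order in $E_c$ by exactly one. So the elements of $E_c$ of order $d$ are exactly the functionals $p_n\mapsto p_n(c)u(\theta_n)$, with $u$ a polynomial of degree $d$.

**Lemma 8.** *If the exponent at $c$ is an integer, then*
$$K_cp_n=\tfrac12p_n(c)^2p_n+\sum_{k<n}p_n(c)p_k(c)p_k$$
*defines a differential operator of finite order.*

*Proof.* For $w=x^\alpha e^{-x}/\alpha!$ we have $p_n=L_n/\sqrt{h(n)}$, $L_n(0)=h(n)$ and $\partial L_n=-\sum_{k<n}L_k$. Hence $K_0=(\frac12-\partial)h(\Lambda)$.

For Jacobi we may take $c=1$. The standard norm formula gives
$$p_n(1)^2=(2n+\alpha+\beta+1)H(\theta_n),\qquad H(\theta)=C\prod_{i=1}^\alpha\big(\theta+i(\alpha+\beta+1-i)\big).\tag{7}$$
Put $X=(1+x)\partial$. For the weight $(1-x^2)w$, the polynomial $p_n'$ is orthogonal to all degrees below $n-1$. Hence
$$Xp_n=np_n+\gamma_n\sum_{k<n}p_k(1)p_k,\qquad\gamma_n=\int wXp_n\,dx.$$
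For $n\ge1$ and $f=p_n(p_n-p_n(1))$, integration by parts and orthogonality give
$$2n-p_n(1)\gamma_n=\int wXf\,dx=\int wf\Big(\frac{2\alpha}{1-x}-\alpha-\beta-1\Big)dx=-\alpha-\beta-1.$$
Thus $K_1=\big(X+\frac{\alpha+\beta+1}2\big)H(\Lambda)$. ∎

### 3.1. A formula for the operator

Write $\Phi(f,g)=\ell(f)^TW\ell(g)$, with linearly independent $\ell_i\in E_{c_i}$ and with $W$ positive definite and block diagonal according to endpoints. Put $v(n)=\ell(p_n)$, so that $v_i(n)=p_n(c_i)u_i(\theta_n)$, and set
$$G(n)=W^{-1}+\sum_{k<n}v(k)v(k)^T.$$
In the Laguerre case this agrees with Section 1.

Let $\Pi_j$ be the orthogonal projection, for (1), onto the polynomials of degree less than $j$. For $n\ge j$,
$$\Pi_jp_n=\sum_{k<j}v(k)^TG(j)^{-1}v(n)\,p_k,\qquad \ell(p_n-\Pi_jp_n)=W^{-1}G(j)^{-1}v(n).$$
Indeed, the first expression implies the second, and together they give $\langle p_n-\Pi_jp_n,p_k\rangle=0$ for $k<j$.

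For any sequence $\lambda$, define a linear map by $B_\lambda Q_n=\lambda_nQ_n$, and put $\mu(n)=\lambda_n-\lambda_{n-1}$. On polynomials of degree at most $n$ we have $B_\lambda=\lambda_n-\sum_{j=1}^n\mu(j)\Pi_j$. Let $S(n)$ be symmetric matrices with $S(n)-S(n-1)=\mu(n)G(n)^{-1}$. Then
$$B_\lambda p_n=\lambda_np_n-\sum_{k<n}v(k)^T\big(S(n)-S(k)\big)v(n)\,p_k,\tag{8}$$
$$\ell(B_\lambda p_n)=\lambda_0v(n)+W^{-1}\big(S(n)-S(0)\big)v(n).\tag{9}$$

Suppose there are polynomials $\hat\lambda$ and $y_i$ with
$$\lambda_n=\hat\lambda(\theta_n),\qquad (S(n)v(n))_i=p_n(c_i)y_i(\theta_n).\tag{10}$$
Then (8) says
$$B_\lambda=\hat\lambda(\Lambda)-\sum_i\big[u_i(\Lambda)K_{c_i}y_i(\Lambda)-y_i(\Lambda)K_{c_i}u_i(\Lambda)\big],\tag{11}$$
because the diagonal terms in each bracket cancel. By Lemma 8 this is a differential operator. So it suffices to satisfy (10) with a nonconstant $\lambda$.

For Laguerre, take $\mu=\det G$. Then $\lambda$ and $S$ are polynomials, and (10) holds.

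### 3.2. The Jacobi case

Put $J=\operatorname{diag}(c_i)$, $a=-\alpha-\beta$ and $n^*=a-1-n$. A polynomial in $n$ is a polynomial in $\theta_n$ exactly when it is invariant under $n\mapsto n^*$.

Call a matrix function *twisted* if it is $J^nP(n)J^n$ with $P$ polynomial. Its diagonal blocks are polynomials, and its off-diagonal blocks are $(-1)^n$ times polynomials. Off-diagonal blocks occur only if both endpoints are used. In that case $\alpha,\beta\in\mathbb N_0$, and we let $n$ range over $\mathbb Z$. We use three facts.

- The determinant of a twisted matrix is a polynomial, and its adjugate is twisted.
- A symmetric twisted matrix has a symmetric twisted antidifference.
- If $Y$ is twisted, $b\in\{a,a-1\}$, and $Y(n)-JY(b-n)J$ is constant, then this constant is zero. For the diagonal blocks, evaluate at $n=b/2$. For the other blocks, a constant of the form $(-1)^nP(n)$ is zero.

If both endpoints are used, then
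$$p_n(1)p_n(-1)=C(-1)^n(2n+\alpha+\beta+1)(n+1)_{\alpha+\beta}.$$
Together with (7), this shows that $F=vv^T$ is twisted and satisfies $F(n^*)=-JF(n)J$. It also shows that $F$ is block diagonal at the integers $a\le n\le-1$.

Let $G_0$ be twisted with $G_0(n+1)-G_0(n)=F(n)$. By the third fact, $G_0(a-n)=JG_0(n)J$. The off-diagonal blocks of $G_0$ are constant on the integers $a\le n\le0$ and change sign under $n\mapsto a-n$, so they vanish there. Hence $G-G_0$ is a block diagonal constant, and $G$ has the same properties as $G_0$.

Take $\mu(n)=(2n-a)\det G(n)$, which is positive for $n\ge1$. Take $S$ symmetric and twisted, with
$$S(n)-S(n-1)=(2n-a)\operatorname{adj}G(n).$$
The same argument gives $\lambda(n^*)=\lambda(n)$ and $S(n^*)=JS(n)J$. It also shows that the off-diagonal blocks of $S$ vanish at the integers $a-1\le n\le0$.

When both endpoints are used, the ratio
$$\frac{p_n(-1)}{p_n(1)}=C(-1)^n\frac{(n+1)_\beta}{(n+1)_\alpha}$$
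changes sign under $n\mapsto n^*$. Its zeros and poles are simple and lie among the integers $a\le n\le-1$. Consequently every $S_{ij}(n)p_n(c_j)/p_n(c_i)$ is a polynomial invariant under $n\mapsto n^*$. This proves (10) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $b_i$ be the leading coefficient of $u_i$. Then
$$G_{ij}(z)\sim\frac{b_ib_j}{\alpha!\,(d_i+d_j+\alpha+1)}\,z^{d_i+d_j+\alpha+1}.$$
The Cauchy matrix $\big(1/(d_i+d_j+\alpha+1)\big)$ is invertible. Hence
$$\deg\tau=\delta,\qquad (G(z)^{-1})_{ij}=O(z^{-d_i-d_j-\alpha-1}).\tag{12}$$

**Part (a).** Suppose $B_\lambda$ is a differential operator. Then $\lambda$ is a polynomial. Take $S(0)=0$ in Section 3.1. Each $\ell_i\circ B_\lambda$ is a combination of derivatives at $0$, so (9) shows that $y(n)=S(n)u(n)$ is polynomial in $n$. The matrix $T(n)=S(n)G(n+1)$ satisfies
$$T(n)-T(n-1)=\mu(n)\,\mathrm{Id}+h(n)y(n)u(n)^T,$$
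so it is polynomial. Thus $S$ is rational and satisfies (3). Moreover,
$$S(z)G(z+1)=T\quad\text{and}\quad S(z)G(z)=T-hyu^T\quad\text{are polynomial.}\tag{13}$$

Conversely, let $S$ be a rational solution of (3) with $Su$ polynomial. It is regular at large integers, and hence, by (3), on all of $\mathbb N_0$. Subtracting $S(0)$ makes it symmetric. Then (10) holds, and (11) becomes the stated operator.

To find the order, let $d=\deg\lambda$. By (8), $B_\lambda L_n=\lambda(n)L_n-\sum_{k<n}P(k,n)L_k$, where
$$P(k,n)=h(n)\big[u(k)^Ty(n)-y(k)^Tu(n)\big]=h(n)\sum_{j=k+1}^n\mu(j)\,u(k)^TG(j)^{-1}u(n).$$
For fixed integers $0<k<n$, (12) gives $P(kX,nX)=O(X^{d-1})$ as the integer $X\to\infty$. So the polynomial $P$ has total degree at most $d-1$.

For $i\ge1$,
$$\partial^i\Lambda^jL_n=(-1)^in^j\sum_{k<n}\binom{n-k-1}{i-1}L_k.$$
Hence $B_\lambda-\lambda(\Lambda)$ is a linear combination of the $\partial^i\Lambda^j$ with $i\ge1$ and $i+j\le d$. These have order at most $2d-1$, so $B_\lambda$ has order $2d$.

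**Part (b).** The determinant formula for a rank-one update gives
$$\tau(z+1)=\tau(z)+h(z)\,u(z)^T\operatorname{adj}G(z)\,u(z).\tag{14}$$
Write $\mu=\tau s$, so that the right side of (3) is $s\operatorname{adj}G$. If $s$ is a polynomial, then (3) has a polynomial solution and the condition in (a) holds.

Suppose that $\tau(z)$ and $\tau(z+1)$ are coprime, and that $B_\lambda$ is a differential operator. By (13), $S$ has no poles, so $s\operatorname{adj}G$ is polynomial. By (14), $\operatorname{adj}G$ is nonzero at each zero of $\tau$. Hence $s$ is polynomial. The minimal order is therefore $2\delta+2$.

Now suppose $\tau(\zeta)=\tau(\zeta+1)=0$. If $\operatorname{adj}G$ vanishes at some $\eta\in\{\zeta,\zeta+1\}$, take $s=1/(z-\eta)$. Then (3) has a polynomial solution.

Otherwise both $G(\zeta)$ and $G(\zeta+1)$ have corank one. Let $e$ span $\ker G(\zeta)$. By symmetry, $\operatorname{adj}G(\zeta)=c_0ee^T$ with $c_0\ne0$. At the zeros $-1,\dots,-\alpha$ of $h$ we have $G=W^{-1}$, so $h(\zeta)\ne0$. Then (14) gives $e^Tu(\zeta)=0$. It follows that $G(\zeta+1)e=0$ and $\operatorname{adj}G(\zeta+1)=c_1ee^T$ with $c_1\ne0$. Take
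$$s(z)=\frac1{c_0(z-\zeta)}-\frac1{c_1(z-\zeta-1)}.\tag{15}$$
Equation (3) then has a solution $S=ee^T/(z-\zeta)+\text{polynomial}$. The vector $Su$ is polynomial because $e^Tu(\zeta)=0$.

In both cases $\mu=\tau s$ is a nonzero polynomial of degree less than $\delta$. By (a) there is an eigenoperator of order at most $2\delta$. ∎

Allowing complex coefficients does not change the set of orders, since one can make $\lambda$ monic and take the real part of the operator.

## 5. Proof of Theorem 3

The case $\alpha\notin\mathbb N_0$ follows from Theorem 1. Let $\alpha\in\mathbb N_0$.

If only one mass is positive, then $r=1$ and we can take $u=1$ or $u=z$. A common zero of $\tau(z)$ and $\tau(z+1)$ would be a zero of $hu^2$, so it would lie in $\{0,-1,\dots,-\alpha\}$. But $\tau=\tau(0)\ne0$ on this set. Theorem 2 applies with $\delta=\alpha+1$ or $\delta=\alpha+3$.

Let $M,N>0$, and take $\ell(f)=(f(0),-(\alpha+1)f'(0))^T$. Then
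$$u=(1,z)^T,\qquad W^{-1}=\operatorname{diag}\Big(\frac1M,\frac{(\alpha+1)^2}N\Big),\qquad\delta=2\alpha+4.$$
Put $e(z)=(z,-1)^T$. Summing binomial coefficients gives
$$G_{12}(z)=(\alpha+1)\binom{z+\alpha}{\alpha+2}$$
and $G(z)e(z)=(g_1,g_2)^T$, where
$$g_1=\frac zM+\binom{z+\alpha+1}{\alpha+2},\qquad g_2=(\alpha+1)\binom{z+\alpha+1}{\alpha+3}-\frac{(\alpha+1)^2}N.$$
These satisfy
$$(z-1)g_1-\frac{\alpha+3}{\alpha+1}\,g_2=\frac{q(z)}M.\tag{16}$$
The entry $G_{12}$ vanishes only at $1,0,\dots,-\alpha$, where $G$ is positive definite. So $G$ and $\operatorname{adj}G$ are never zero.

**Common zeros.** By the proof of Theorem 2(b), $\tau(\zeta)=\tau(\zeta+1)=0$ implies $G(\zeta)e(\zeta)=0$. The converse holds because $u^Te=0$. By (16), the common zeros are therefore the solutions of
$$q(\zeta)=g_1(\zeta)=0.$$
Real zeros of $q$ lie in $(0,1)$, where $g_1>0$. So $\zeta=\frac12\pm it$ with $t>0$, and the two equations become
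$$t^2+\tfrac14=(\alpha+1)(\alpha+3)\frac MN,\qquad M\prod_{j=1}^{\alpha+1}\big(j+\tfrac12+it\big)=-(\alpha+2)!.$$

As $t$ runs from $0$ to $\infty$, the argument of the product increases strictly from $0$ towards $(\alpha+1)\pi/2$. It takes the value $(2k-1)\pi$ exactly for $1\le k\le\lfloor(\alpha+2)/4\rfloor$. Thus common zeros exist precisely for the exceptional pairs. These pairs are distinct, since $M_k$ decreases with $k$.

**Nonexceptional pairs.** The map
$$\phi\mapsto(z+\alpha+1)\phi(z)-(z-2)\phi(z-1)\tag{17}$$
sends a rational function with leading term $z^j$, $j\ge-2$, to one with leading term $(j+\alpha+3)z^j$. In particular it is a degree-preserving bijection of $\mathbb C[z]$. Theorem 2 now gives (4) and the stated orders.

**Exceptional pairs.** Let $\zeta,\bar\zeta$ be the zeros of $q$. Suppose $B_\lambda$ is a differential operator, and write $\mu=\tau s$.

Since $S$ is symmetric and $Su$ is polynomial, $S-S_{22}\,ee^T$ is polynomial. By (13), $S_{22}g_1$ and $S_{22}g_2$ are polynomial. By (16), so is $qS$.

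Hence $s\operatorname{adj}G=S(z)-S(z-1)$ has at most simple poles, at the four distinct points $\zeta,\zeta+1,\bar\zeta,\bar\zeta+1$. The same is true of $s$, because $\operatorname{adj}G$ is never zero.

For $\eta\in\{\zeta,\bar\zeta\}$, the residues of $s\operatorname{adj}G$ at $\eta$ and $\eta+1$ are opposite. Since $G_{12}(\eta+1)/G_{12}(\eta)=(\eta+\alpha+1)/(\eta-1)$, this gives
$$(\eta-1)\operatorname{Res}_\eta s+(\eta+\alpha+1)\operatorname{Res}_{\eta+1}s=0.$$
Modulo polynomials, these conditions leave a two-dimensional space of functions $s$. All of it occurs, by (15) applied at $\zeta$ and at $\bar\zeta$. This space is spanned by the images of $1/(z-\zeta)$ and $1/(z-\bar\zeta)$ under (17).

This proves (4) with $\phi\in q^{-1}\mathbb C[z]$. The order of the operator is $4\alpha+10+2\deg\phi$, and $\deg\phi$ takes every integer value $\ge-2$. ∎

## 6. Proof of Theorem 4

Let $\alpha=0$. Fix an integer $a\ge r$, and put $\xi=z+a+\frac12$ and $b=2r(2r-1)$. Let $V$ be the space of polynomials in $z$ of degree at most $2r-2$ that are even in $\xi$. The form
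$$(p,g)=\sum_{k=-a}^{-1}p(k)g(k)$$
is positive definite on $V$, since $\xi^2$ takes $a\geq r$ distinct values in the sum. Choose an orthonormal basis $u_1,\dots,u_r$ with $\deg u_i=2i-2$. Put
$$\ell_i(f)=(u_i(\Lambda)f)(0),\qquad\Phi(f,g)=\sum_i\ell_i(f)\ell_i(g).$$
Then $\Phi$ has rank $r$, and $\delta=r(2r-1)$. We claim that
$$B=\big(\Lambda+a+\tfrac12\big)^2-b(\partial^2-\partial)$$
is symmetric for $\int_0^\infty fg\,e^{-x}dx+\Phi(f,g)$. Since $B$ has order four and does not raise degrees, this proves the theorem.

We have
$$BL_n=\big(n+a+\tfrac12\big)^2L_n-b\sum_{k<n}(n-k)L_k.$$
So, for all $k,n\geq 0$,
$$\int_0^\infty(L_kBL_n-L_nBL_k)e^{-x}dx=-b(n-k).\tag{18}$$

For $p\in V$, consider the polynomial solutions of $Y(z+1)-2Y(z)+Y(z-1)=p(z)$. The solution vanishing at $0$ and $-1$ is $U_0p(n)=\sum_{k<n}(n-k)p(k)$. Let $Up$ be the solution that is even in $\xi$ and vanishes at $z=0$. Evenness gives $Up(-a)=Up(-a-1)$.

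Summing the difference equation over $-a\le z\le-1$ gives $Up(-1)=-(p,1)$. Hence
$$U_0p=Up-(p,1)z.$$
Summation by parts, with the same two boundary conditions, gives $(Up,g)=(p,Ug)$ for $p,g\in V$.

The operator $A=\xi^2-bU$ preserves $V$, because $U\xi^{2r-2}=\xi^{2r}/b+\text{lower even powers}$. It is symmetric on $V$. Since $\ell_i(L_n)=u_i(n)$,
$$\ell_i(BL_n)=(Au_i)(n)+bn\,(u_i,1).$$
Using the symmetry of $A$ and $\sum_i(u_i,1)u_i=1$, we obtain
$$\Phi(BL_n,L_k)-\Phi(L_n,BL_k)=b(n-k).$$
This cancels (18), so $B$ is symmetric. ∎
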